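\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of existence for the stochastic Landau--Lifshitz--Bloch equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brze\'zniak, Goldys and Le proved that the stochastic Landau--Lifshitz--Bloch equation on a bounded domain of dimension $d\le3$ has a martingale solution that is strong in the sense of PDEs. We give a short proof. One supermartingale yields the energy estimate, and the Arzel\`a--Ascoli theorem yields tightness. The equation is then written as a family of inequalities that are preserved under weak convergence of laws, so no term-by-term passage to the limit is needed. We also correct two exponents in the original statement and find the optimal uniform H\"older exponent in time, $2/5$, for $d=3$. The uniqueness and invariant measure theorems for $d\le2$ follow in less than a page.
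\end{abstract}

\section{Introduction}

\subsection{The theorem}

Let $D\subset\R^d$, $d\le3$, be a bounded domain with $C^2$ boundary, and let $\kappa_1,\kappa_2,\gamma,\mu,T>0$. We consider the equation
\begin{equation}\label{llb}
du=\big(\kappa_1\Delta u+\gamma u\times\Delta u-\kappa_2(1+\mu|u|^2)u\big)\,dt
+\sum_{k\ge1}(\gamma u\times h_k+\kappa_1h_k)\circ dW_k
\end{equation}
for $u:[0,T]\times D\to\R^3$, with $u(0)=u_0$, the Neumann boundary condition, and
\[
\sum_k\|h_k\|_{W^{1,\infty}}^2\le h<\infty .
\]
Put
\begin{gather*}
G_k(v)=\gamma v\times h_k+\kappa_1h_k,\qquad
Sv=\frac{\gamma^2}{2}\sum_k(v\times h_k)\times h_k,\\
F(v)=\kappa_1\Delta v+\gamma v\times\Delta v-\kappa_2(1+\mu|v|^2)v+Sv .
\end{gather*}
Since $Sv=\frac12\sum_kG_k'(v)G_k(v)$ is the Stratonovich correction, \eqref{llb} means
\begin{equation}\label{ito}
u(t)=u_0+\int_0^tF(u)\,ds+\sum_k\int_0^tG_k(u)\,dW_k .
\end{equation}

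We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2=L^2(D;\R^3)$. We abbreviate $L^p_tE=L^p(0,T;E)$, and similarly $C_tE$, $C^\beta_tE$ and $W^{\alpha,p}_tE$. Let $\Lambda=I-\Delta$ with domain $H^2_N=\{v\in H^2:\partial_\nu v=0\}$. On $H^2_N$ we use the equivalent norm $\|v\|_{H^2}=\|\Lambda v\|$. For a path $v\in C_tL^2$ set
\[
\cE(v)=1+\sup_{t\le T}\|v(t)\|_{H^1}+\|v\|_{L^2_tH^2},
\]
with the value $+\infty$ unless $v\in L^\infty_tH^1\cap L^2_tH^2_N$.

A \emph{solution} consists of a filtered probability space satisfying the usual conditions, independent Wiener processes $W_k$ for that filtration, and a progressively measurable $H^1$-valued process $u$. We require that, almost surely, $u\in C_tL^2$, $\cE(u)<\infty$, and \eqref{ito} holds \emph{in $L^2$} for all $t\le T$. Integration by parts shows that this is in particular a weak martingale solution in the sense of \cite[Definition 2.1]{BGL}.

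\begin{theorem}\label{main}
Let $d\le3$ and $\|u_0\|_{H^1}\le C_1$. There is a solution such that, for all $p,q\in[1,\infty)$:
\begin{enumerate}
\item[(i)] $\E\,\cE(u)^q+\E\|u\times\Delta u\|^q_{L^{4/3}_tL^2}\le c$;
\item[(ii)] $\E\|u\|^q_{C^{1/4}_tL^2}+\E\|u\|^q_{C^\beta_tL^{3/2}}\le c$ for every $\beta\in[0,\frac12)$, and the paths of $u$ are weakly continuous in $H^1$;
\item[(iii)] $\E\|u\|^q_{W^{\alpha,p}_tL^2}\le c$ for every $\alpha\in(0,\frac12)$, where for $d=3$ we assume $\alpha<\frac14+\frac1p$.
\end{enumerate}
The constant $c$ depends only on $C_1,h,T,D$, the coefficients and the exponents.
\end{theorem}

This is the main theorem of Brze\'zniak, Goldys and Le \cite[Theorem 2.2]{BGL}, with the endpoints $4/3$ and $1/4$ added and with two corrections. (All references to \cite{BGL} are to the arXiv version.) The statement there allows $\beta=\frac12$ and imposes no relation between $\alpha$ and $p$. The argument there gives $\beta<\frac12$ and $\alpha<\frac14+\frac1p$, so Theorem~\ref{main} contains everything that argument establishes. The unrestricted statements are false, by (b) and (c) below.

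\begin{proposition}\label{sharp}
\begin{enumerate}
\item[(a)] Let $d=3$. Then (iii) holds for all $\alpha<\min\{\frac12,\frac25+\frac4{5p}\}$, hence for all $\alpha<\frac12$ if $p\le8$. In (ii), the exponent $\frac14$ can be replaced by $\frac25$.
\item[(b)] Let $d=3$, $C_1>0$ and $h_k=0$ for all $k$. If $\eta>\frac25$, there is no choice of solutions that is bounded in $L^\infty_tH^1\cap C^\eta_tL^2$ uniformly over $\|u_0\|_{H^1}<C_1$. In particular, (i) and (iii) cannot both hold if $\alpha>\frac25+\frac1p$.
\item[(c)] Let $d\le3$. If some $h_k\neq0$, then every solution satisfies $u\notin C^{1/2}_tL^{3/2}$ almost surely.
\end{enumerate}
\end{proposition}

We do not decide (iii) in the narrow strip left between (a) and (b). Proposition~\ref{sharp} is not used in the proof of Theorem~\ref{main}.

\subsection{Previous proofs and what is new}

Le \cite{Le} constructed weak solutions of the deterministic equation. Jiang, Ju and Wang \cite{JJW} constructed martingale solutions of \eqref{llb} that are weak in the sense of PDEs. Strong ones are due to \cite{BGL}, which remains the reference for existence in recent work \cite{So}. Approximation and compactness arguments have since been carried out for jump noise \cite{GM} and for unbounded domains \cite{HQW,QHW}. We know of no earlier simplification of the proof in \cite{BGL}.

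That proof occupies Sections 3--5 of \cite{BGL} and has fifteen intermediate statements. It derives $L^2$ and gradient estimates in turn, and obtains tightness from compact embeddings of fractional Sobolev spaces. It then moves the approximations to a new probability space by Skorokhod's representation theorem and derives their equations again. Finally it identifies the limit of each term, using weak compactness, Vitali's theorem and a convergence argument for stochastic integrals. Several of these steps are referred to other papers.

We keep the Galerkin method and Prokhorov's theorem, and make three changes.
\begin{enumerate}
\item \emph{One energy estimate.} We project the It\^o form of the equation and use the full $H^1$ norm. The noise then enters only through a linear growth bound. Optional stopping for one supermartingale gives non-explosion and all moments.
\item \emph{One path space.} We work in $C_tL^2\cap L^2_tH^1$. There, compactness follows from Arzel\`a--Ascoli, and the tested drift is a continuous polynomial.
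\item \emph{No term-by-term limit.} We encode the equation by inequalities $\E|Z-I_m|^2\le\varepsilon_m$, where $Z$ and $I_m$ are continuous functions of the paths. These pass to the limit by the portmanteau theorem, just as the energy bound does.
\end{enumerate}
The third change saves the most. It removes the Skorokhod representation, the second derivation of the Galerkin equations, all weak limits in Bochner spaces and all uniform integrability arguments. No martingale representation theorem or identification of quadratic variations replaces them.

The individual devices are classical. Comparing stochastic integrals with Riemann sums in a compactness argument goes back to Skorokhod \cite{Sk}, and Bensoussan \cite{Be} used a related smoothing in time. Kurtz \cite{Ku} treats a stochastic equation as a constraint on the joint law of solution and noise. Elementary existence proofs in the same spirit, for finite-dimensional equations, are in \cite{HS,OS}. What is new here is the resulting proof of Theorem~\ref{main}, Proposition~\ref{sharp}, and the shorter route to the invariant measure in Section~\ref{low}. We use no previous result about equation \eqref{llb}.

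\section{Proof of Theorem \ref{main}}

\subsection*{Standard facts}

The embedding $H^1\subset L^6$ is continuous and $H^1\subset L^2$ is compact. The Agmon and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{agmon}
\|v\|_{L^\infty}\le C\|v\|_{H^1}^{1-\theta}\|v\|_{H^2}^{\theta},
\end{equation}
with $\theta=\frac12$ if $d=3$ and with any $\theta\in(0,\frac12]$ if $d\le2$.

Let $(e_i)\subset H^2_N$ be an orthonormal basis of $L^2$ consisting of eigenfunctions of $\Lambda$. Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$. It is also orthogonal in $H^1$ and in $H^2_N$. Moreover $\cE(v)=\sup_n\cE(P_nv)$ for every $v\in C_tL^2$.

From probability we use textbook It\^o calculus, including the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion \cite{DZ,RY}. We also use two facts about probability measures on a metric space \cite{Bi}. A tight sequence has a weakly convergent subsequence (Prokhorov). If $\PP_n\to\PP$ weakly and $\Phi\ge0$ is lower semicontinuous, then (portmanteau)
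\begin{equation}\label{port}
\int\Phi\,d\PP\le\liminf_n\int\Phi\,d\PP_n .
\end{equation}
Constants below never depend on the Galerkin index $n$.

\subsection*{Step 1. The energy estimate}

The product rule gives
\begin{equation}\label{growth}
\|Sv\|_{H^1}\le C\|v\|_{H^1},\qquad \sum_k\|G_k(v)\|_{H^1}^2\le C(1+\|v\|_{H^1}^2).
\end{equation}
Let $v\in H^2_N$, so that $\ip w{\Lambda v}=\ip wv_{H^1}$ for $w\in H^1$. The vector $v\times\Delta v$ is pointwise orthogonal to $\Lambda v$. Also $\ip{|v|^2v}{v}_{H^1}\ge0$, because
$\partial_i(|v|^2v)\cdot\partial_iv=|v|^2|\partial_iv|^2+2(v\cdot\partial_iv)^2$.
Writing $\kappa_1\Delta v=\kappa_1v-\kappa_1\Lambda v$, we get
\begin{equation}\label{coercive}
\ip{F(v)}{\Lambda v}\le-\kappa_1\|v\|_{H^2}^2+C\|v\|_{H^1}^2 .
\end{equation}

Let $B=(B_k)$ be independent Wiener processes on any filtered probability space. The finite-dimensional equation
\begin{equation}\label{gal}
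du_n=P_nF(u_n)\,dt+\sum_{k\le n}P_nG_k(u_n)\,dB_k,\qquad u_n(0)=P_nu_0,
\end{equation}
has polynomial coefficients, so it has a unique solution in $P_nL^2$ up to explosion. Put
\[
Y(t)=1+\|u_n(t)\|_{H^1}^2+2\kappa_1\int_0^t\|u_n\|_{H^2}^2\,ds .
\]
By It\^o's formula, $dY=a\,dt+\sum_{k\le n}b_k\,dB_k$, where
\[
a=2\ip{F(u_n)}{\Lambda u_n}+2\kappa_1\|u_n\|_{H^2}^2+\sum_{k\le n}\|P_nG_k(u_n)\|_{H^1}^2,
\qquad b_k=2\ip{G_k(u_n)}{u_n}_{H^1}.
\]
By \eqref{growth} and \eqref{coercive}, $a\le CY$ and $\sum b_k^2\le CY^2$. Hence for $q\ge2$ the drift of $Y^q$ is at most $C_qY^q$. So $e^{-C_qt}Y(t)^q$, stopped at the first time $\sigma_R$ at which $Y$ reaches $R>Y(0)$, is a bounded supermartingale. Optional stopping gives
\[
\operatorname{Prob}(\sigma_R\le T)\le e^{C_qT}(1+C_1^2)^q\,R^{-q}.
\]
Thus there is no explosion. Since $q$ is arbitrary and $\cE(u_n)^2\le C\sup_{t\le T}Y(t)$,
\begin{equation}\label{energy}
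\sup_n\E\,\cE(u_n)^q\le c\qquad\text{for every }q<\infty .
\end{equation}

\subsection*{Step 2. Tightness}

For $v\in H^2_N$, H\"older's inequality, the embedding $H^1\subset L^6$ and \eqref{agmon} give
\[
\big\||v|^2v\big\|\le C\|v\|_{H^1}^3,\quad
\|v\times\Delta v\|_{L^{3/2}}\le C\|v\|_{H^1}\|v\|_{H^2},\quad
\|v\times\Delta v\|\le C\|v\|_{H^1}^{1-\theta}\|v\|_{H^2}^{1+\theta}.
\]
Put $r=2/(1+\theta)$. Thus $r=\frac43$ is always allowed, and any $r\in[\frac43,2)$ is allowed if $d\le2$. Integrating in time, we get for every path $v$ with $\cE(v)<\infty$
\begin{equation}\label{drift}
\|v\times\Delta v\|_{L^r_tL^2}+\|F(v)\|_{L^r_tL^2}+\|F(v)\|_{L^2_tL^{3/2}}\le C\,\cE(v)^3 .
\end{equation}

Let $M_n$ be the martingale part of $u_n$. The Burkholder--Davis--Gundy inequality and \eqref{growth} give $\E\|M_n(t)-M_n(s)\|^q\le C_q|t-s|^{q/2}\,\E\,\cE(u_n)^q$ for all $q\ge2$. By Kolmogorov's criterion and \eqref{energy},
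\begin{equation}\label{mart}
\E\|M_n\|^q_{C^\beta_tL^2}\le c\qquad(\beta<\tfrac12,\ q<\infty).
\end{equation}
The primitive of a function in $L^{4/3}_tL^2$ lies in $C^{1/4}_tL^2$. So \eqref{gal}--\eqref{mart} give
\begin{equation}\label{holder}
\sup_n\E\|u_n\|^2_{C^{1/4}_tL^2}\le c .
\end{equation}

Let $X=C_tL^2\cap L^2_tH^1$, a separable Banach space. Each set
\[
\{v:\ \cE(v)+\|v\|_{C^{1/4}_tL^2}\le R\}
\]
is relatively compact in $X$. Indeed, by Arzel\`a--Ascoli every sequence in it has a subsequence that converges in $C_tL^2$. This subsequence is also Cauchy in $L^2_tH^1$, because $\|w\|_{H^1}^2=\ip w{\Lambda w}\le\|w\|\,\|w\|_{H^2}$.

By \eqref{energy}, \eqref{holder} and Chebyshev's inequality, the laws $\PP_n$ of $(u_n,B)$ are therefore tight on the Polish space
\[
\Omega=X\times C([0,T];\R)^{\mathbb N}.
\]
Let $\PP$ be the weak limit of a subsequence, and let $(u,W)$ be the coordinates on $\Omega$. We show that under $\PP$ they form a solution.

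\subsection*{Step 3. The limit law solves the equation}

The functional $\cE=\sup_m\cE\circ P_m$ is lower semicontinuous on $X$. So \eqref{port} and \eqref{energy} give
\begin{equation}\label{limenergy}
\E\,\cE(u)^q\le c\qquad(q<\infty).
\end{equation}

Under every $\PP_n$, the process $W$ has the law of $B$, and $W(s+\cdot)-W(s)$ is independent of $(u,W)|_{[0,s]}$. These objects are continuous functions on $\Omega$, and independence is preserved by weak limits. Hence the same holds under $\PP$. So the $W_k$ are independent Wiener processes for the filtration generated by $(u,W)$ and, by path continuity, for its usual augmentation. Off the null set $\{\cE(u)=\infty\}$, the process $u$ is the pointwise $H^1$-limit of the continuous adapted processes $P_mu$. It is therefore progressively measurable in $H^1$.

Fix $t\in[0,T]$ and $\phi=e_i$, and define
\[
Z(u)=\ip{u(t)-u_0}{\phi}-\int_0^t\ip{F(u)}\phi\,ds .
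\]
Here the two second-order terms of $\ip{F(u)}{\phi}$ are read, after integration by parts, as $-\ip{\kappa_1\nabla u+\gamma u\times\nabla u}{\nabla\phi}$. Then $Z$ is a continuous polynomial on all of $X$. This is clear for its affine part. For the quadratic and cubic parts it follows from $\phi\in H^2\subset W^{1,4}\cap L^\infty$ and the multilinear bounds
\begin{align*}
\int_0^T|\ip{v\times\nabla w}{\nabla\phi}|\,ds&\le\|\nabla\phi\|_{L^4}\|v\|_{L^2_tL^4}\|w\|_{L^2_tH^1},\\
\int_0^T|\ip{(v\cdot w)z}{\phi}|\,ds&\le\|\phi\|_{L^\infty}\|v\|_{L^2_tL^4}\|w\|_{L^2_tL^4}\|z\|_{C_tL^2}.
\end{align*}
Put $g_k(v)=\ip{G_k(v)}\phi$ and $t_j=jt/m$. The finite Riemann sum
\[
I_m(u,W)=\sum_{k=1}^m\sum_{j=0}^{m-1}g_k(u(t_j))\,\big(W_k(t_{j+1})-W_k(t_j)\big)
\]
is also continuous on $\Omega$.

Let $n\ge\max\{i,m\}$. Then \eqref{gal} gives $Z(u_n)=\sum_{k\le n}\int_0^tg_k(u_n)\,dB_k$. Write $[s]=t_j$ for $s\in[t_j,t_{j+1})$. The It\^o isometry and \eqref{holder} give
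\begin{align*}
\E|Z(u_n)-I_m(u_n,B)|^2
&=\E\int_0^t\Big(\sum_{k\le m}\big|g_k(u_n(s))-g_k(u_n([s]))\big|^2+\sum_{m<k\le n}|g_k(u_n(s))|^2\Big)ds\\
&\le C\Big(m^{-1/2}+\sum_{k>m}\|h_k\|_{L^\infty}^2\Big)=:\varepsilon_m .
\end{align*}
The function $|Z-I_m|^2$ is continuous and nonnegative on $\Omega$. So \eqref{port} gives
\begin{equation}\label{closed}
\E|Z(u)-I_m(u,W)|^2\le\varepsilon_m\qquad\text{for every }m .
\end{equation}

Now let $m\to\infty$, so that $\varepsilon_m\to0$. The same isometry under $\PP$ shows that $I_m(u,W)\to\sum_k\int_0^tg_k(u)\,dW_k$ in $L^2(\PP)$: the integrand tends to zero because $u\in C_tL^2$, and it is dominated by $C\cE(u)^2$. Therefore
\[
Z(u)=\sum_k\int_0^tg_k(u)\,dW_k\qquad\PP\text{-almost surely}.
\]
This is \eqref{ito} at time $t$, tested against $e_i$. By \eqref{growth}, \eqref{drift} and \eqref{limenergy}, both sides of \eqref{ito} are continuous $L^2$-valued processes. Taking all $i$ and all rational $t$, we conclude that almost surely \eqref{ito} holds in $L^2$ for all $t$.

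\subsection*{Step 4. Regularity}

Part (i) follows from \eqref{drift} and \eqref{limenergy}. Write \eqref{ito} as $u=u_0+V+M$, where $V(t)=\int_0^tF(u)\,ds$. The proof of \eqref{mart} applies to $M$. By \eqref{drift} and H\"older's inequality,
\begin{equation}\label{V}
\|V\|_{C^{1/4}_tL^2}+\|V\|_{C^{1/2}_tL^{3/2}}\le C\,\cE(u)^3 .
\end{equation}
A path that is bounded in $H^1$ and continuous in $L^2$ is weakly continuous in $H^1$. This proves (ii).

For (iii), put $\omega_p(v,\tau)=\|v(\cdot+\tau)-v\|_{L^p(0,T-\tau;L^2)}$. By definition,
\begin{equation}\label{slob}
\|v\|^p_{W^{\alpha,p}_tL^2}=\|v\|_{L^p_tL^2}^p+2\int_0^T\omega_p(v,\tau)^p\,\frac{d\tau}{\tau^{1+\alpha p}} .
\end{equation}
Young's convolution inequality, applied to $V$, gives
\[
\omega_p(u,\tau)\le C\tau^{\min\{1,\,1-1/r+1/p\}}\|F(u)\|_{L^r_tL^2}+C\tau^\beta\|M\|_{C^\beta_tL^2}.
\]
Take $\beta\in(\alpha,\frac12)$. Take $r=\frac43$ if $d=3$, and $r$ close to $2$ if $d\le2$. Then both exponents of $\tau$ exceed $\alpha$, and (iii) follows. The proof of Theorem~\ref{main} is complete. \qed

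\section{The exponents: proof of Proposition \ref{sharp}}

\paragraph{(a)} Let $a,b\ge0$ with $a+b=\frac12$. Let $Q$ be the spectral projection of $\Lambda$ onto the eigenvalues at most $N^2$. Then
\[
\|(I-Q)v\|\le N^{-1-a}\|v\|_{H^1}^{1-a}\|v\|_{H^2}^a .
\]
If $\phi=Q\phi$ and $\|\phi\|=1$, then $N\ge1$, $\|\nabla\phi\|\le N$ and $\|\nabla\phi\|_{L^6}\le CN^2$. By H\"older's inequality,
\begin{align*}
|\ip{v\times\nabla v}{\nabla\phi}|
&\le\|v\|_{L^6}\|\nabla v\|^{1-a}\|\nabla v\|_{L^6}^a\|\nabla\phi\|^{1-b}\|\nabla\phi\|_{L^6}^b\\
&\le CN^{3/2-a}\|v\|_{H^1}^{2-a}\|v\|_{H^2}^a .
\end{align*}
The other terms of $\ip{F(v)}\phi$ are bounded by $CN(1+\|v\|_{H^1})^3$. With $f(t)=\cE(u)^3(1+\|u(t)\|_{H^2})^a$ we thus have
\[
\|(I-Q)u\|\le N^{-1-a}f,\qquad\|QF(u)\|\le CN^{3/2-a}f .
\]
Use \eqref{ito} for the increment of $Qu$, and choose $N=\tau^{-2/5}$. This gives
\[
\|u(t+\tau)-u(t)\|\le\|M(t+\tau)-M(t)\|
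+C\tau^{2(1+a)/5}\Big(f(t)+f(t+\tau)+\frac1\tau\int_t^{t+\tau}f\,ds\Big).
\]
For $a=0$ we have $f=\cE(u)^3$, and the $C^{2/5}_tL^2$ bound follows. For $a=\min\{\frac12,\frac2p\}$ we have $\|f\|_{L^p(0,T)}\le C\cE(u)^4$ and $\frac25(1+a)=\min\{\frac35,\frac25+\frac4{5p}\}$. Now \eqref{slob} gives the stated range in (iii).

\paragraph{(b)} We may assume $0\in D$. Choose $U\in C_c^\infty(\R^3;\R^3)$ with $\|U\|_{H^1(\R^3)}<C_1$ and $U\times\Delta U\not\equiv0$. A small multiple of a cutoff of $(1,x_1^2,0)$ will do. For small $\epsilon$, the data $\epsilon^{-1/2}U(x/\epsilon)$ have $H^1$ norm less than $C_1$.

Suppose that these data have solutions $u_\epsilon$ that are bounded in $L^\infty_tH^1\cap C^\eta_tL^2$. If the bound holds only in expectation, select one sample path for each $\epsilon$; this is legitimate because there is no noise. Set
\[
U_\epsilon(s,y)=\epsilon^{1/2}u_\epsilon(\epsilon^{5/2}s,\epsilon y),\qquad s\in[0,1],\ y\in D/\epsilon .
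\]
The norms $\|U_\epsilon(s)\|_{L^6}$ and $\|\nabla U_\epsilon(s)\|_{L^2}$ are uniformly bounded, and
\[
\sup_{s\le1}\|U_\epsilon(s)-U\|_{L^2(D/\epsilon)}\le C\epsilon^{5\eta/2-1}\to0 .
\]
Hence, locally in $L^2$, $U_\epsilon\to U$ strongly and $\nabla U_\epsilon\to\nabla U$ weakly. The rescaled equation is
\[
\partial_sU_\epsilon=\gamma\operatorname{div}(U_\epsilon\times\nabla U_\epsilon)+\kappa_1\epsilon^{1/2}\Delta U_\epsilon
-\kappa_2\big(\epsilon^{5/2}+\mu\epsilon^{3/2}|U_\epsilon|^2\big)U_\epsilon .
\]
Its limit in distributions is $0=\gamma\,U\times\Delta U$, a contradiction. The last assertion of (b) follows from the embedding $W^{\alpha,p}_tL^2\subset C_t^{\alpha-1/p}L^2$.

\paragraph{(c)} Write $u=u_0+V+M$ as before. Since $\ip{G_k(u)}{h_k}=\kappa_1\|h_k\|^2$, the continuous local martingale $\ip{M(t)}{h_k}$ has quadratic variation at least $\kappa_1^2\|h_k\|^4t$. It is a time change of Brownian motion, so the law of the iterated logarithm gives
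\[
\limsup_{t\downarrow0}t^{-1/2}|\ip{M(t)}{h_k}|=\infty\qquad\text{almost surely}.
\]
As $h_k\in L^3$, this shows that $M\notin C^{1/2}_tL^{3/2}$. But $V\in C^{1/2}_tL^{3/2}$ by \eqref{V}. \qed

\section{Dimensions one and two}\label{low}

We finish by recovering \cite[Theorem 2.3, Corollary 2.4 and Theorem 6.4]{BGL}. The uniqueness computation is essentially the one in \cite{BGL}. For the invariant measure, \cite{BGL} uses weak topologies, Jakubowski's representation theorem and the Maslowski--Seidler theorem. If $H^1$ is given the $L^2$ metric, the ordinary Krylov--Bogoliubov argument suffices.

\begin{corollary}
Let $d\le2$ and $u_0\in H^1$. Solutions are pathwise unique and unique in law, and a solution exists for any prescribed Wiener processes. The solutions form a Markov process on $H^1$ that has an invariant probability measure.
\end{corollary}

\begin{proof}
\emph{Stability.} Let $u,\bar u$ be solutions with the same noise, possibly with random initial values, and put $w=\bar u-u$. Since \eqref{ito} holds in $L^2$, the ordinary Hilbert space It\^o formula applies to $\|w\|^2$. The noise terms drop out, because
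\[
\ip{w\times h_k}w=0,\qquad 2\ip{Sw}w+\gamma^2\sum_k\|w\times h_k\|^2=0 .
\]
The map $v\mapsto|v|^2v$ is monotone, and
\[
\ip{\bar u\times\Delta\bar u-u\times\Delta u}w=\ip{u\times\Delta w}w=-\sum_i\ip{\partial_iu\times\partial_iw}w .
\]
Let $\kappa=\min\{\kappa_1,\kappa_2\}$. Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le C\|v\|\,\|v\|_{H^1}$, valid for $d\le2$, and Young's inequality give
\[
\frac12\frac d{dt}\|w\|^2\le-\kappa\|w\|_{H^1}^2+C\|\nabla u\|_{L^4}\|w\|^{1/2}\|w\|_{H^1}^{3/2}
\le C\|u\|_{H^1}^2\|u\|_{H^2}^2\|w\|^2 .
\]
By Gronwall's lemma,
\begin{equation}\label{stab}
\sup_{t\le T}\|\bar u(t)-u(t)\|\le e^{C\cE(u)^4}\|\bar u(0)-u(0)\| .
\end{equation}
This proves pathwise uniqueness. Note that the exponential involves only one of the two solutions.

\emph{Prescribed noise.} We use the argument of Gy\"ongy and Krylov \cite{GK}. Steps 2 and 3 apply unchanged to triples $(u_n,u_{n'},B)$ with $n,n'\to\infty$, using the filtration generated by all three coordinates. Under any limit law the first two coordinates are solutions with the same data and noise, so they coincide. Hence $\E\min\{1,\|u_n-u_{n'}\|_X\}\to0$.

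Thus $u_n$ converges in probability in $X$ to a process $u$ adapted to $B$. The pair $(u,B)$ has law $\PP$, so it satisfies \eqref{limenergy} and \eqref{closed}, and it is a solution by the end of Step 3. By pathwise uniqueness, every solution is the limit of its own Galerkin approximations. This gives uniqueness in law. Since $T$ is arbitrary, we obtain a global solution $u^x$ for each initial value $x\in H^1$.

\emph{Markov property.} Let $\mathcal H$ be the set $H^1$ with the $L^2$ metric. Closed $H^1$-balls are compact in $\mathcal H$, so $\mathcal H$ and $H^1$ have the same Borel sets. By \eqref{stab}, the operator $\mathcal P_tf(x)=\E f(u^x(t))$ maps $C_b(\mathcal H)$ into itself.

Fix $s$ and choose countably valued $\mathcal F_s$-measurable variables $\xi_j\to u^x(s)$ in $\mathcal H$. Let $v_j$ be the solution started at $\xi_j$ and driven by $B(s+\cdot)-B(s)$, defined separately on each event $\{\xi_j=y\}$. By independence, $\E[f(v_j(t))\mid\mathcal F_s]=\mathcal P_tf(\xi_j)$ for $f\in C_b(\mathcal H)$. By \eqref{stab}, $v_j(t)\to u^x(s+t)$ in $\mathcal H$ almost surely. Hence $\E[f(u^x(s+t))\mid\mathcal F_s]=\mathcal P_tf(u^x(s))$.

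\emph{Invariant measure.} We have $2\ip{Sv}v+\sum_k\|G_k(v)\|^2=\kappa_1^2\sum_k\|h_k\|^2$. For the solution $u^0$ started at zero, It\^o's formula for $\|u^0\|^2$ therefore gives
\[
2\kappa\,\E\int_0^t\|u^0(s)\|_{H^1}^2\,ds\le t\,\kappa_1^2\sum_k\|h_k\|^2 .
\]
So the measures $\nu_t=t^{-1}\int_0^t\operatorname{Law}(u^0(s))\,ds$ are tight on $\mathcal H$. Let $\nu$ be a weak limit along a sequence $t\to\infty$. For $f\in C_b(\mathcal H)$ the Markov property gives $|\nu_t(\mathcal P_sf)-\nu_t(f)|\le2s\|f\|_\infty/t$. Since $\mathcal P_sf\in C_b(\mathcal H)$, we obtain $\nu(\mathcal P_sf)=\nu(f)$. Thus $\nu$ is invariant.
\end{proof}

\end{document}
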